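\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{convention}[equation]{Convention}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Balpha}{{\boldsymbol\alpha}}
\newcommand{\Hth}{H_{\mathrm{th}}}
\newcommand{\Hneck}{H_{\mathrm{neck}}}
\newcommand{\Htrig}{H_{\mathrm{trig}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

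\title[Surgery via the maximum principle]{Mean curvature flow with surgery via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Haslhofer--Kleiner existence theorem for mean curvature flow with surgery of $2$-convex hypersurfaces in $\R^N$, for all $N\geq 3$. The main new step derives the local curvature estimate from the scalar maximum principle, by an argument that passes through surgeries.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
A closed hypersurface moving by mean curvature becomes singular in finite time. If it is $2$-convex, one can forestall the singularities by cutting thin necks, capping them off, and removing the pieces of high curvature. Huisken and Sinestrari \cite{HS} constructed such a flow in $\R^N$ for $N\geq4$. The case $N=3$ was settled by Brendle and Huisken \cite{BH1} and by Haslhofer and Kleiner \cite{HK2}. The latter proof covers all $N\geq 3$ and builds on their theory of noncollapsed flows \cite{HK1}. Haslhofer \cite{Has} later found a proof for $N=3$ that avoids noncollapsing, and uses instead Brakke flows, White's regularity theory and the classification of ancient flows. Recently Sz\'ekelyhidi \cite{Sz} treated all mean convex hypersurfaces with a different notion of surgery, in which the flow passes through nondegenerate singularities.

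A central difficulty in \cite{HK2} and \cite{Has} is to rule out surgeries at a tiny scale next to an almost flat part of the hypersurface. Both papers do this with Gaussian densities. They combine one-sided minimization with Huisken's monotonicity formula, in which the errors caused by all the surgeries have to be summed.

\subsection{Overview}
We reprove the existence theorem of \cite{HK2}, stated below as Theorem \ref{thm_main}, in its full generality. There are three simplifications.

First, tiny surgeries are excluded by the maximum principle. Near a point of small curvature, noncollapsing gives an inequality $\langle\nu,e\rangle\geq\frac34-aH$ with $a$ small. We show that the function
\[
\langle\nu,e\rangle-\tfrac12+5\chi^2(aH)^{3/4}
\]
stays positive, where $\chi$ is a cutoff that vanishes near the given point. Surgeries cannot destroy positivity, because a neck was much thicker shortly before it was cut. So the flow is a graph where $\chi=0$, and the curvature estimate follows.

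Second, we take blowup limits one time slice at a time, through the distance function to the boundary. This function becomes concave in the limit, which gives global convexity before any global curvature bound is known.

Third, we do not search for separating necks. We tentatively cut a maximal family of necks. If this failed to separate, a shortest path from the high curvature part to the thick part would converge to a line in a convex limit, and the line would reveal one more neck.

As a result we need no monotonicity formula, geometric measure theory, local regularity theorem or pseudolocality. We do not use the estimates of \cite{HK1,HK2}, the evolution of the standard cap, or the structure of non-cylindrical ancient solutions. The results we do quote are listed in Section \ref{sec_basic}. The canonical neighborhood theorem, which complements the existence theorem in \cite{HK2}, is not needed and is not reproved here.

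Several ingredients are borrowed. The framework and the form of Theorems \ref{thm_local} and \ref{thm_convex} come from \cite{HK1,HK2}. In the proof of Theorem \ref{thm_local}, Step 1 is a quantitative form of the halfspace convergence of \cite{HK1}, and Step 3 is the argument of Tso \cite{Tso} and Ecker--Huisken \cite{EH}, whose radial version plays a similar role in \cite{BH2}. Combinations of $H$ with a support function go back at least to Smoczyk \cite{Smo}. The proof of the convexity estimate follows White \cite{Wh} and \cite{HK2}. Excluding cones by the strong maximum principle, and finding necks from lines, are ideas of Perelman \cite{Per1,Per2}; the former was adapted to mean curvature flow in \cite{HK1}. The bending of the neck in the appendix is Hamilton's \cite{Ham2}.

\subsection{A priori estimates}
Let $n=N-1\geq2$. For a smooth closed domain $K\subset\R^N$ we write $\nu$ for the outward normal, $A$ for the second fundamental form, $\la_1\leq\dots\leq\la_n$ for its eigenvalues and $H$ for their sum. We put $P(x,t,r)=B(x,r)\times(t-r^2,t]$. The domain is \emph{$\al$-Andrews} if $H>0$ and at every boundary point it has an interior and an exterior tangent ball of radius $\al/H$. In particular $\abs{\la_i}\leq H/\al$.

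\begin{convention}
We fix $\Balpha=(\al,\beta,\gamma)\in(0,n-1)\times(0,\frac1{n-1})\times(0,\infty)$ and an arbitrary cap separation parameter $\Gamma\geq10$. Constants may depend on $N$, $\Balpha$ and $\Gamma$.
\end{convention}

\begin{definition}[Necks]
A flow has a \emph{strong $\de$-neck} of radius $s$ at $(p,t)$ if, after moving $(p,t)$ to the origin and rescaling parabolically by $s^{-1}$, it is $\de$-close in $C^{\lfloor1/\de\rfloor}$ on $B(0,1/\de)\times(-1,0]$ to a shrinking solid cylinder $\bar D^n\times\R$ of final radius $1$. Its \emph{curvature} is $(n-1)/s$. We call the neck \emph{long} if the flow is smooth and $\de$-close to the cylinder on all of $B(0,1/\de)\times[-10^4,0]$. Necks are \emph{disjoint} if their balls $B(p,s/\de)$ are.
\end{definition}

\begin{definition}[Surgery, \cite{HK2}]\label{def_surgery}
A \emph{standard cap} is a smooth convex domain that agrees with a solid half-cylinder of radius $1$ outside a ball of radius $10$. To \emph{replace a strong $\de$-neck by caps} is to pass from the time slice $K^-$ to a smooth domain $K^\sharp\subseteq K^-$ such that, with $B=B(p,5\Gamma s)$:
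\begin{enumerate}
\item $K^\sharp$ and $K^-$ differ only in $B$;
\item $\abs{\nabla^\ell A}\leq C_\ell s^{-1-\ell}$ on $\D K^\sharp\cap B$ for all $\ell\geq0$;
\item if $\la_1(x)<0$ at some $x\in\D K^\sharp\cap B$, then $\frac{\la_1}H(x^-)\leq\frac{\la_1}H(x)$ for some $x^-\in\D K^-\cap B$;
\item in $B(0,10\Gamma)$, the domain $s^{-1}(K^\sharp-p)$ is $\de'(\de)$-close to two disjoint standard caps at distance $\Gamma$ from the origin, where $\de'(\de)\to0$ as $\de\to0$.
\end{enumerate}
We call the points of $\D K^\sharp\cap B$ \emph{new}.
\end{definition}

Proposition \ref{prop_caps} provides the cap, the constants $C_\ell$, the function $\de'$, a threshold $\bar\de$, and one specific way of doing surgery. We prove our estimates for the following class, which is invariant under parabolic rescaling.

\begin{definition}[Admissible flow]
An \emph{admissible flow} with surgery scale $s$ starts at time $0$ and consists of finitely many smooth compact $\al$-Andrews mean curvature flows. Consecutive ones are linked by slices $K_t^-\supseteq K_t^\sharp\supseteq K_t^+$. Here $K_t^\sharp$ arises from $K_t^-$ by the surgery of Proposition \ref{prop_caps} on some disjoint long $\de$-necks of radius $s$ with $\de\leq\bar\de$, and $K_t^+$ arises by discarding some components. All three count as time slices, in this order, and the flow may end at any slice.
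\end{definition}

\begin{theorem}[Local curvature estimate]\label{thm_local}
There are $\rho>0$ and $C'_\ell<\infty$ such that the following holds for every admissible flow. If $x\in\D K_t$, $H(x,t)\leq r^{-1}$ and $t\geq r^2$, then
\[
\abs{\nabla^\ell A}\leq C'_\ell\, r^{-1-\ell}\quad\text{in }P(x,t,\rho r)\qquad(\ell=0,1,2,\dots).
\]
If moreover $P(x,t,\rho r)$ contains a new point, then $s\geq\rho r$.
\end{theorem}

\begin{theorem}[Convexity estimate]\label{thm_convex}
For every $\eps>0$ there is $\eta<\infty$ such that in every admissible flow, $H(x,t)\leq r^{-1}$ and $t\geq\eta r^2$ imply $\la_1(x,t)\geq-\eps r^{-1}$.
\end{theorem}

\begin{theorem}[Convex limits]\label{thm_limit}
Let $K^j$ be slices of admissible flows at times $t_j\to\infty$. Suppose that $0\in K^j$ and that $\dist(0,\D K^j)$ stays bounded away from $0$ and $\infty$. Then there is a smooth closed convex domain $X\neq\R^N$, with $0$ in its interior, such that a subsequence of $K^j$ converges to $X$ locally smoothly in an open neighborhood of $X$.
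\end{theorem}

\subsection{Existence theory}
A smooth compact domain is an \emph{$\Balpha$-controlled initial condition} if it is $\al$-Andrews and satisfies $\la_1+\la_2\geq\beta H$ and $H\leq\gamma$. Every smooth compact $2$-convex domain is of this kind for some $\Balpha$.

\begin{definition}[Flow with surgery, \cite{HK2}]\label{def_flow}
Let $\mathbb H=(\Htrig,\Hneck,\Hth)$. An \emph{$(\Balpha,\de,\mathbb H)$-flow} starts at an $\Balpha$-controlled initial condition and consists of finitely many smooth compact $\al$-Andrews flows with $\la_1+\la_2\geq\beta H$, possibly empty. They are linked by slices $K_t^-\supseteq K_t^\sharp\supseteq K_t^+$ according to these rules:
\begin{enumerate}
\item $H\leq\Htrig$ always, and the linking times are exactly the times at which the value $\Htrig$ is attained.
\item $K_t^\sharp$ arises by replacing by caps a minimal collection of disjoint strong $\de$-necks of curvature $\Hneck$ that separates the \emph{trigger points} $\{H=\Htrig\}$ from the \emph{thick points} $\{H\leq\Hth\}$ in the domain $K_t^-$.
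\item $K_t^+$ arises by discarding exactly those components of $K_t^\sharp$ that have no thick point. In particular, exactly one of the two caps of each surgery survives.
\item If one of these necks is also a strong $\hat\de$-neck with $\hat\de<\de$, then Definition \ref{def_surgery}(4) holds for it with $\hat\de$ in place of $\de$.
\end{enumerate}
\end{definition}

\begin{theorem}[Existence of mean curvature flow with surgery]\label{thm_main}
There is $\bar\de=\bar\de(\Balpha)>0$, and for each $\de\leq\bar\de$ there is $\Theta=\Theta(\Balpha,\de)<\infty$, such that whenever the positive numbers $\Htrig,\Hneck,\Hth$ satisfy
\begin{equation}\label{eq_ratios}
\Htrig/\Hneck\geq\Theta,\qquad\Hneck/\Hth\geq\Theta,\qquad\Hneck\geq\Theta,
\end{equation}
every $\Balpha$-controlled initial condition is the initial slice of an $(\Balpha,\de,\mathbb H)$-flow $\{K_t\}_{t\in[0,\infty)}$.
\end{theorem}

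\noindent\emph{Organization of the paper.} Section \ref{sec_apriori} contains the three a priori estimates. Section \ref{sec_ancient} shows that limits containing a line are round cylinders, and Section \ref{sec_existence} deduces Theorem \ref{thm_main}. The caps are constructed in Appendix \ref{app_caps}.

\section{A priori estimates for flows with surgeries}\label{sec_apriori}

\subsection{Basic properties}\label{sec_basic}
Put $\Box=\D_t-\Delta$. Along a smooth mean curvature flow, in an evolving orthonormal frame,
\[
\Box A=\abs A^2A,\qquad\Box H=\abs A^2H,\qquad\Box\nu=\abs A^2\nu .
\]
Besides short time existence, continuation while $A$ is bounded, and comparison with spheres, we quote four results.
\begin{enumerate}[(Q1)]
\item Smooth compact flows, connected or not, preserve the $\al$-Andrews condition \cite{And} and the inequality $\la_1+\la_2\geq\beta H$ \cite{Ham1,HS}.
\item For a smooth flow, a bound for $\abs A$ in a parabolic ball gives bounds for all $\abs{\nabla^\ell A}$ in the parabolic ball of half the radius \cite{EH}. The same holds for a flow that starts inside the parabolic ball, if all derivatives of $A$ are bounded on its initial slice.
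\item Let $S\geq0$ be a symmetric $2$-tensor with $\Box S=\abs A^2S$ on a backward neighborhood of $(x,t)$. Then $\ker S$ is a parallel distribution near $x$ at time $t$. This is Hamilton's strong maximum principle \cite[Sec.~8]{Ham1}.\footnote{For each $k$, the sum of the $k$ smallest eigenvalues of $S$ is a supersolution of the heat equation, so the rank of $S$ is locally constant at time $t$. For a section $w$ of the kernel, $0\geq(\D_tS)(w,w)=(\Delta S)(w,w)=2\sum_iS(\nabla_iw,\nabla_iw)$.}
\item A closed embedded convex ancient curve shortening flow is a shrinking circle or an Angenent oval \cite{DHS}. On the ovals, $\max\kappa/\min\kappa\to\infty$ as $t\to-\infty$. We use this only for $N=3$.
\end{enumerate}

\begin{lemma}\label{lem_strong}
Consider a smooth flow of $m$-dimensional hypersurfaces with $H>0$ on a backward neighborhood of $(x,t)$, and suppose that $\la_1/H$ attains its minimum $c$ at $(x,t)$. If $c\neq0$, then $c=1/m$. If $c=0$, then $\nabla_wH=0$ at $(x,t)$ for all $w\in\ker A$.
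\end{lemma}

\begin{proof}
By (Q3) the kernel of $A-cHg$ is parallel. If it is the whole tangent space, then $c=1/m$. Otherwise the sectional curvature $\la_1\la_m$ vanishes, and so $c=0$ since $\la_m>0$. For $c=0$, differentiating $A(w,\cdot)=0$ gives $(\nabla A)(w,\cdot)=0$. Now take the trace and use the Codazzi equations.
\end{proof}

\begin{proposition}[Caps]\label{prop_caps}
There are $\bar\de>0$, a standard cap, constants $C_\ell$ and a function $\de'$ such that every strong $\de$-neck with $\de\leq\bar\de$ in a compact flow can be replaced by caps in accordance with Definition \ref{def_surgery} and Definition \ref{def_flow}(4). This surgery preserves the $\al$-Andrews condition and the inequality $\la_1+\la_2\geq\beta H$. It changes the domain only in $B(p,2\Gamma s)$, it removes all of $B(p,\Gamma s)$, and $H\geq\frac{n-1}{2s}$ on $\D K^\sharp\cap B(p,10\Gamma s)$.
\end{proposition}

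The proof is an explicit computation, given in Appendix \ref{app_caps}. We fix $\bar\de$ so small that every surgery at $(p,t)$ in an admissible flow also has the following properties.
\begin{enumerate}[(N1)]
\item In $B(p,10\Gamma s)$ we have $\abs{\nabla^\ell A}\leq C_\ell s^{-1-\ell}$ from time $t-s^2$ up to and including $K_t^\sharp$, and $H\geq\frac{n-1}{2s}$ on $\D K_t^-$ and $\D K_t^\sharp$.
\item A ball in $K_t^-$ that meets $B(p,5\Gamma s)$ has radius at most $2s$.
\item For every unit vector $e$, some point of $\D K_t^-\cap B(p,2s)$ has $\langle\nu,e\rangle\leq\frac14$. At time $t-10^4s^2$, some boundary point in $B(p,Cs)$ has $\langle\nu,e\rangle\leq\frac14$ and $H\leq\frac{n-1}{32s}$.
\end{enumerate}
The last property holds because the cylinder has radius more than $100s$ at that time. It is our reason for using long necks.

Let $z$ be an interior point of the final slice, and put $d(t)=\dist(z,\D K_t)$. A boundary point nearest to $z$ has $H\leq n/d$. Hence
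\begin{equation}\label{eq_dist}
d(t)^2+2nt\ \text{ is nondecreasing between the jumps of }d.
\end{equation}
Discarding does not affect $d$. By (N2), a surgery makes $d$ jump only if $d\leq2s$ just before it.

\subsection{Local curvature estimate}
\emph{Outline of the proof.} At a scale much smaller than $r$ the flow lies close to a halfspace. The Andrews condition then forces $H$ to be large wherever the normal tilts (Step 1). The maximum principle improves this to the statement that the normal does not tilt at all in a smaller region (Step 2). There a neck cannot fit, and the estimates for graphs apply (Step 3).

\begin{proof}[Proof of Theorem \ref{thm_local}]
Let $R$ be a large constant, to be fixed in Step 2. Until then $C$ does not depend on $R$. After a rigid motion, a time shift and a rescaling, $(x,t)=(0,0)$, the normal at this point is $e=e_N$, and $r=R/\al$. Then the flow is defined on $[-4,0]$, and all its slices contain $B(-Re,R)$. Put $v=\langle\nu,e\rangle$.

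\smallskip
\noindent\emph{Step 1: flatness.} Let $z=-Re/2$ and $d(t)=\dist(z,\D K_t)$, so that $d(0)=R/2$. Suppose first that $d$ jumps during $[-4,0]$, for the last time at $t_0$. Then $s\geq R/4$, and the center $p$ of the responsible surgery has $\abs p\leq(5\Gamma+4)s$. So (N1) gives $H\leq C/R$ in $B(0,3)$ from time $-4$ up to and including $K_{t_0}^\sharp$. In this case we start the flow at $K_{t_0}^\sharp$. If $d$ does not jump, we start it at time $-4$.

On each slice from the starting one on, let $y$ be a boundary point nearest to $z$. By \eqref{eq_dist} we have $\abs{y-z}^2\leq R^2/4+8n$, while $\abs{y+Re}\geq R$. These inequalities read
\[
\abs y^2+Ry_N\leq8n,\qquad\abs y^2+2Ry_N\geq0,
\]
and they imply $\abs y^2\leq16n$ and $\abs{y_N}\leq8n/R$. Moreover $\nu(y)=(y-z)/\abs{y-z}=e+O(1/R)$ and $H(y)\leq2n/R$. The exterior ball at $y$ and the ball $B(-Re,R)$ now show that
\[
\{x_N\leq-C/R\}\subseteq K_t\subseteq\{x_N\leq C/R\}\quad\text{within }B(0,3).
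\]
At any $x\in\D K_t\cap B(0,2)$, take the exterior ball of radius $\varrho=\min\{\al/H,\frac12\}$. Its lowest point has height $x_N-\varrho(1-v)$, so $\varrho(1-v)\leq C/R$. For large $R$ this gives
\begin{equation}\label{eq_tilt}
v\geq\tfrac34-aH\quad\text{in }B(0,2),\qquad\text{where }a=C/R.
\end{equation}

\smallskip
\noindent\emph{Step 2: the flow is a graph.} Fix a smooth function $\chi:\R^N\times(-\infty,0]\to[0,1]$ with $\chi=0$ on $P(0,0,\frac12)$ and $\chi=1$ outside $P(0,0,1)$. Put
\[
u=(aH)^{3/4},\qquad\Phi=v-\tfrac12+5\chi^2u .
\]

\begin{claim}\label{claim_graph}
If $R$ is large enough, then $\Phi>0$ in $B(0,2)$ on all slices from the starting one on.
\end{claim}

\begin{proof}
At a point with $\Phi\leq0$ we have $v\leq\frac12$, and so by \eqref{eq_tilt}
\begin{equation}\label{eq_large}
aH\geq\tfrac14,\qquad u>\tfrac13 .
\end{equation}
Since $v\geq-1$, such a point has $\chi<1$ and lies in $P(0,0,1)$. It is not on the starting slice, where either $\chi=1$ or $H\leq C/R$. Suppose that $(x,t)$ is such a point on the first slice that has one. There are two cases.

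\emph{Case 1: $x$ is not new.} Then the flow is smooth in a backward neighborhood of $(x,t)$, and $\Phi=0$ and $\Box\Phi\leq0$ at $(x,t)$. We have
\[
\Box u=\tfrac34\abs A^2u+\frac{\abs{\nabla u}^2}{3u}.
\]
The last term absorbs the cross term $4\chi\langle\nabla\chi,\nabla u\rangle$ in $\Box(\chi^2u)$, and $\abs{\nabla\chi}+\abs{\Box\chi^2}\leq C$. Thus $\Box(\chi^2u)\geq\frac34\abs A^2\chi^2u-Cu$. At $(x,t)$ we have $5\chi^2u=\frac12-v$, and $u\leq C(aH)^2$ by \eqref{eq_large}. Therefore
\[
\Box\Phi\geq\abs A^2\Big(v+\tfrac34\big(\tfrac12-v\big)\Big)-Cu\geq\Big(\frac1{8n}-Ca^2\Big)H^2>0
\]
for large $R$, a contradiction.

\emph{Case 2: $x$ is new.} By (N1) and \eqref{eq_large} we have $s\leq Ca$. In particular $d$ does not jump, and the flow was started at time $-4$. By (N3) there is a boundary point $x'$ at time $t-10^4s^2$ with
\[
\abs{x'-x}\leq Cs,\qquad v(x')\leq\tfrac14,\qquad H(x')\leq H(x)/16 .
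\]
It lies in $P(0,0,2)$ on an earlier slice, so $\Phi(x')>0$, and hence $5\chi^2(x')u(x')>\frac14$. Now $u(x)\geq8u(x')$, and the values of $\chi^2$ at the two points differ by at most $Cs$. Also $s\,u(x)\leq Cs^{1/4}a^{3/4}\leq Ca$. It follows that
\[
5\chi^2(x)u(x)\geq2-Cs\,u(x)\geq2-Ca .
\]
So $\Phi(x)\geq\frac12-Ca>0$ for large $R$, again a contradiction.
\end{proof}

We now fix $R$. By the claim, $v>\frac12$ in $P(0,0,\frac12)$ from the starting slice on.

\smallskip
\noindent\emph{Step 3: curvature bounds.} If $P(0,0,\frac14)$ contains a new point, then $s\geq c:=1/(40\Gamma)$. Indeed, otherwise $d$ does not jump, and (N3) gives a point of $P(0,0,\frac12)$ with $v\leq\frac14$. By (N1), we thus have $H\leq C$ at all new points in $P(0,0,\frac14)$.

Let $0\leq\zeta\leq1$ be a smooth cutoff supported in $P(0,0,\frac14)$ and equal to $1$ on $P(0,0,\frac18)$. Consider
\[
W=\zeta H/(v-\tfrac14)
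\]
from the starting slice on. We have $W\leq C$ on the starting slice and at new points. If $W$ first attains a positive maximum at some other point, then there $\nabla\log W=0$ and
\begin{align*}
0\leq\Box\log W&=-\frac{\abs A^2}{4v-1}+\abs{\nabla\log H}^2-\abs{\nabla\log(v-\tfrac14)}^2+\Box\log\zeta\\
&\leq-\tfrac13\abs A^2+C\abs A/\zeta+C/\zeta^2 .
\end{align*}
Here we used $\nabla\log H=\nabla\log(v-\frac14)-\nabla\log\zeta$ and $\abs{\nabla v}\leq\abs A$. So $W\leq C$ in all cases. Together with the bound from Step 1 for the earlier slices, this gives $\abs A\leq CH\leq C$ in $P(0,0,\frac18)$.

If $P(0,0,c)$ contains no new point, then (Q2) bounds all derivatives of $A$ in $P(0,0,c/2)$; discarding components does no harm. Otherwise, consider the last surgery with a new point in $P(0,0,c)$. Since $s\geq c$, (N1) bounds all derivatives in $P(0,0,c)$ up to and including this surgery, and (Q2) applies afterwards. The theorem follows with $\rho=\al c/(2R)$.
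\end{proof}

\begin{corollary}[Local limits]\label{cor_local}
There is $C_*<\infty$ with the following property. Let $(x_j,t_j)$ be boundary points of admissible flows with surgery scales $s_j$, such that $H(x_j,t_j)=1$ and $t_j\to\infty$. Along a subsequence, one of the following holds.
\begin{enumerate}[(a)]
\item Backward neighborhoods of $(x_j,t_j)$ converge smoothly, after translation, to a mean curvature flow with $H>0$.
\item We have $C_*^{-1}\leq s_j\leq C_*$. There are surgeries with centers $p_j$ at times $t_j-o(1)$, and points $y_j\in\D K^\sharp\cap B(p_j,6\Gamma s_j)$, such that $H(y_j)\to1$ and $\la_1(y_j)-\la_1(x_j)\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\tau_j\in[0,\infty]$ be the time that has passed since the last surgery with a new point in $B(x_j,\rho)$. If $\tau_j\not\to0$, then Theorem \ref{thm_local} gives (a). Otherwise $s_j\geq\rho$, and we let $y_j$ be the point reached by following $x_j$ backwards along the flow for time $\tau_j$. Theorem \ref{thm_local} bounds the velocity and $\D_tA$ on the way, and (N1) shows that $s_jH(y_j)$ is bounded above and below. This gives (b).
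\end{proof}

\subsection{Convexity estimate}

\begin{proof}[Proof of Theorem \ref{thm_convex}]
Let $c\geq-1/\al$ be the limit, as $\eta\to\infty$, of the infimum of $\la_1/H$ over all points of admissible flows with $H^2t\geq\eta$. Points with $H\leq\al\eps r^{-1}$ satisfy the assertion by the Andrews condition, so it suffices to show that $c\geq0$.

Suppose that $c<0$. Choose points with $H^2t\to\infty$ and $\la_1/H\to c$, rescale so that $H=1$, and apply Corollary \ref{cor_local}. In case (b), Definition \ref{def_surgery}(3) lets us pass from $y_j$ to a point of $\D K^-\cap B(p_j,6\Gamma s_j)$ where $\la_1/H$ is no larger. These points lie on necks, so they again satisfy $H^2t\to\infty$, and after rescaling they satisfy (a). We may therefore assume (a). On the limit flow, $\la_1/H$ attains the negative minimum $c$ at the base point. This contradicts Lemma \ref{lem_strong}.
\end{proof}

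\subsection{Convex limits}

\begin{proof}[Proof of Theorem \ref{thm_limit}]
Along a subsequence, the $1$-Lipschitz functions $d_j=\dist(\cdot,\R^N\setminus K^j)$ converge locally uniformly. Their limit $d$ is the distance to its own zero set, which is nonempty. Let $\Omega$ be the component of $\{d>0\}$ containing $0$. We show that $X=\bar\Omega$ has the stated properties.

\smallskip
\noindent\emph{Step 1: $\Omega$ is convex.} Let $d_j(x)>0$, let $y\in\D K^j$ be nearest to $x$, and let $w$ be a unit vector. Let $y(h)$ be the geodesic in $\D K^j$ through $y$ with initial velocity the tangential part $w^\top$. Then
\[
d_j(x+hw)\leq\abs{x+hw-y(h)}=d_j(x)-h\langle w,\nu\rangle-\tfrac12h^2A(w^\top,w^\top)+O(h^3).
\]
So $D^2d_j\leq\max\{0,-\la_1(y)\}$ at $x$ in the barrier sense. Since $H(y)\leq n/d_j(x)$, Theorem \ref{thm_convex} shows that this upper bound tends to $0$ uniformly on compact subsets of $\Omega$. Hence $d$ is concave along segments in $\Omega$, and in particular $d\geq\min\{d(x),d(x')\}$ on any segment $[x,x']\subset\Omega$. For fixed $x\in\Omega$, the set of $x'$ with $[x,x']\subset\Omega$ is therefore closed as well as open in $\Omega$. This proves convexity.

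\smallskip
\noindent\emph{Step 2: regular points.} Call $y\in\D\Omega$ \emph{regular} if $H$ is bounded on $\D K^j$ in a fixed neighborhood of $y$, uniformly for large $j$. Near such a point, $K^j$ is the region below a single graph by the Andrews condition, and these graphs have uniform derivative bounds by Theorem \ref{thm_local}. Hence $K^j\to\bar\Omega$ smoothly near $y$.

If a ball in $\Omega$ touches $\D\Omega$ at $y$, then $y$ is regular. Indeed, $y$ is then the unique nearest boundary point of some $x\in\Omega$. The points of $\D K^j$ nearest to $x$ converge to $y$ and have $H\leq n/d_j(x)$, so Theorem \ref{thm_local} applies to them.

\smallskip
\noindent\emph{Step 3: all boundary points are regular.} Suppose not. After a translation and along a subsequence, $0\in\D\Omega$ and there are $y_j\in\D K^j$ with $y_j\to0$ and $H(y_j)\to\infty$. Choose $\mu_j\to\infty$ so slowly that
\[
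\mu_jy_j\to0,\qquad H(y_j)/\mu_j\to\infty,\qquad\mu_j\sup_{B(0,1)}\abs{d_j-d}\to0 .
\]
Replace $K^j$ by $\mu_jK^j$, and let the distance functions converge again. Then the tangent cone $\bigcup_{\mu>0}\mu\Omega$ is a component of the positivity set of the new limit, and its vertex is not regular. Step 2 applies to any component, so we may assume that $\Omega$ is a convex cone with vertex $0$.

Pick $x\in\D\Omega$ touched by a ball in $\Omega$. The same is true of $\mu x$ for all $\mu>0$, so these points are regular, $x\neq0$, and
\begin{equation}\label{eq_cone}
H(\mu x)=H(x)/\mu .
\end{equation}
Let $x_j\in\D K^j$ converge to $x$. If $H(x)=0$, then Theorem \ref{thm_local}, applied at $x_j$ with $\rho r>\abs x$, shows that $0$ is regular. So $H(x)>0$. By \eqref{eq_cone} we can move $x$ along its ray so that, along a subsequence, $s_jH(x_j)\notin[C_*^{-1},C_*]$. Corollary \ref{cor_local} then gives a smooth limit flow in a backward neighborhood of $x$, whose final slice is a piece of $\D\Omega$. It has $\la_1\geq0$ by Theorem \ref{thm_convex}, and the radial direction lies in $\ker A$. By Lemma \ref{lem_strong} the radial derivative of $H$ vanishes at $x$, which contradicts \eqref{eq_cone}.
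\end{proof}

We record two consequences. For every $R$ and all small $\eps>0$, the set $\{\dist(\cdot,X)=\eps\}\cap\bar B(0,R)$ is disjoint from $K^j$ for large $j$. Hence:
\begin{enumerate}[(L1)]
\item Paths in $K^j$ that start at $0$ and stay in a fixed ball lie within distance $o(1)$ of $X$.
\end{enumerate}
The interior balls of radius $\al/H$ pass to the limit. Hence:
\begin{enumerate}[(L2)]
\item Either $H>0$ on all of $\D X$, or $X$ is a halfspace.
\end{enumerate}

\section{Ancient limits containing a line}\label{sec_ancient}

\begin{proposition}[Lines give cylinders]\label{prop_line}
Let $\K^j$ be admissible flows with $s=1$ and $\la_1+\la_2\geq\beta H$, shifted in time so that they end at time $0$ and start at times tending to $-\infty$. Suppose that their final slices converge to $X$ as in Theorem \ref{thm_limit}, and that $X$ contains a line but is not a halfspace. Then, along a subsequence, each compact subset of $\R^N\times(-\infty,0]$ is eventually untouched by surgery and discarding, and $\K^j$ converges locally smoothly to a shrinking round cylinder $\bar D^n\times\R$.
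\end{proposition}

\noindent\emph{Outline of the proof.} The line would have to cross every earlier surgery neck, so there are none. The part of the flow visible from the origin then converges to a smooth ancient flow. This flow splits, and its cross-section is round. Finally, the cylinder sweeps out all of space backwards in time, which leaves no room for anything else.

\begin{proof}
Choose $r>0$ with $\bar B(0,2r)$ in the interior of $X$. By convexity, the interior of $X$ contains a line $L$ through $0$. By \eqref{eq_dist} and the remark after it, $\dist(0,\D K_t^j)$ is bounded on bounded time intervals, uniformly in $j$. So Theorem \ref{thm_limit} applies to any choice of slices of $\K^j$ at bounded times. Each resulting limit $X'$ is convex and contains $X$, and is therefore invariant under translations along $L$.

Call a point $x$ of a slice \emph{visible} if the slice contains the segment $[0,x]$. By (L1), the visible parts of the chosen slices converge to $X'$.

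\begin{claim}\label{claim_visible}
For every $R$ there is $C(R)$ such that for large $j$ the following holds in $B(0,R)\times[-R^2,0]$. Visible boundary points satisfy $H\leq C(R)$ and $\langle x,\nu\rangle\geq r$. If there is a surgery at $(p,t)$, then no point of $K_t^-\cap\bar B(p,5\Gamma)$ is visible.
\end{claim}

\begin{proof}
Offending boundary points would subconverge to a point of some $\D X'$. The convergence is smooth there, and $\langle x,\nu\rangle\geq2r$ on $\D X'$ by convexity. This proves the first assertion.

If the second one fails, let $X'$ be a limit of the offending slices $K^-$. We may assume that the centers of the necks converge to a point $p$, and that their axes converge. Then $p\in X'$ by (L1). Let $\Pi$ be the hyperplane through $p$ orthogonal to the limiting axis. The convex set $X'\cap\Pi$ contains $p$ and, by the shape of the necks, misses the sphere $\D B(p,2)$. So it lies in $B(p,2)$. Since $X'$ is invariant along $L$, the line $L$ is not parallel to $\Pi$, and so it meets $\Pi$ at some $q\in B(p,2)$. As an interior point of $X$, the point $q$ belongs to the final slices for large $j$. But the surgeries remove it, by Proposition \ref{prop_caps}. This is a contradiction.
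\end{proof}

For a unit vector $\omega$, let $\varrho_j(\omega,t)$ be the length of the longest segment in $K_t^j$ that starts at $0$ in the direction $\omega$. By the claim, if this segment is shorter than $R$, then it meets the boundary only at its endpoint, does so transversally, and is unaffected by surgery and discarding. So for large $j$ the function $\min\{\varrho_j,R\}$ is continuous on $S^n\times[-R^2,0]$, and $\varrho_j$ is smooth where it is less than $R$. By the claim and Theorem \ref{thm_local}, its derivatives there are bounded independently of $j$.

Along a subsequence, the visible parts therefore converge smoothly to a smooth ancient flow $\{X_t\}_{t\leq0}$ with $X_0=X$. Each $X_t$ is one of the limits $X'$, so $X_t=\Sigma_t\times L$ with $\Sigma_t\subset\R^n$ convex. If some $X_t$ were a halfspace, comparison with large spheres would give $X=X_t$. So $H>0$ by (L2), and Theorem \ref{thm_local} gives
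\begin{equation}\label{eq_scale}
\abs{\nabla^\ell A}\leq C'_\ell H^{1+\ell}\quad\text{on }\D X_t .
\end{equation}

\begin{claim}
The sets $\Sigma_t$ are round balls.
\end{claim}

\begin{proof}
Suppose that $n\geq3$. Let $c$ be the infimum, over all points and times, of the smallest principal curvature of $\D\Sigma_t$ divided by $H$. Since $\la_1=0$ on $\D X_t$, we have $c\geq\beta>0$. Rescale so that $H=1$ at the points of a minimizing sequence. By \eqref{eq_scale} we get a local limit flow on which the infimum is attained. Lemma \ref{lem_strong} gives $c=1/(n-1)$. So every $\D\Sigma_t$ is totally umbilic, and hence a sphere.

Suppose that $n=2$. Then $\D\Sigma_t$ is a convex curve with curvature $\kappa=H>0$, whose tangent angle $\theta$ ranges over an interval of length at most $2\pi$. By \eqref{eq_scale}, $\abs{\D_\theta\log\kappa}\leq C$. So $\sup\kappa/\inf\kappa$ is bounded independently of $t$. In particular the length $\int d\theta/\kappa$ is finite, and the curve is closed. By (Q4) it is a circle.
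\end{proof}

It remains to show that for large $j$ all points of $\K^j$ in $B(0,R)\times[-R^2,0]$ are visible; Claim \ref{claim_visible} then finishes the proof. Choose $c>0$ with $\al/H>2c$ on $\D X_t$ for all $t\leq0$. On any compact subset of space-time and for large $j$, the exterior balls at the visible boundary points show that $K_t^j$ has no invisible point within distance $c$ of $X_t$. In particular, it has no point at distance exactly $c$. Now let $x\in K_t^j\cap B(0,R)$ be invisible, so that $\dist(x,X_t)>c$. The cylinders expand to $\R^N$ backwards in time. Hence $\dist(x,X_{t'})=c$ for some $t'<t$, which is bounded independently of $j$ and $x$. Since $x\in K_t^j\subseteq K_{t'}^j$, this is a contradiction.
\end{proof}

\section{Existence of mean curvature flow with surgery}\label{sec_existence}

\subsection{Separating necks}
Put $s=(n-1)/\Hneck$. If $\Theta$ in \eqref{eq_ratios} is large, then necks and caps of radius $s$ contain neither trigger points nor thick points. A collection of disjoint necks then separates these two sets in $K^-$ if and only if, after cutting it, no component of $K^\sharp$ meets both. Indeed, a path that enters a capped half of a neck has to leave through the same end, and can be pushed off it.

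\begin{proposition}[Maximal collections separate]\label{prop_separate}
For $\de\leq\bar\de$ and $\tau>0$ there is $\Theta<\infty$ with the following property. Assume \eqref{eq_ratios}, and consider an admissible flow with surgery scale $s$ and $\la_1+\la_2\geq\beta H$ that ends at a slice $K_T^-$ with $T\geq\tau$. Then every maximal collection of disjoint long $\de$-necks of radius $s$ at time $T$ separates the trigger points from the thick points.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\Theta\to\infty$. Rescale them so that $s=1$. Then
\[
\Hneck=n-1,\qquad\Htrig^j\to\infty,\qquad\Hth^j\to0,\qquad T_j\to\infty .
\]
Cut all necks of the maximal collection and discard nothing. This gives admissible flows $\K^j$ whose final slices $K^j$ contain a path from a trigger point to a thick point. Let $\psi_j$ be a shortest path in the solid domain $K^j$ between these two points, parametrized by arclength.

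Consider the points of $\psi_j$ that have a nearest boundary point with $H\geq n-1$, and those that have one with $H\leq n-1$. These two sets are closed and nonempty, and they cover the path. So we may assume that $\psi_j(0)$ has nearest boundary points $y_j$ and $y_j'$ with
\[
H(y_j)\geq n-1\geq H(y_j').
\]
Their distance from $\psi_j(0)$ is at most $n/(n-1)$. Put the origin at the center of the interior ball of radius $\al/(n-1)$ at $y_j'$, and let $X$ be a limit of $K^j$ given by Theorem \ref{thm_limit}. By (L1), along a subsequence $\psi_j(0)$ converges to a point of $X$, and $y_j,y_j'$ converge to points $y,y'\in\D X$ with
\begin{equation}\label{eq_between}
H(y)\geq n-1\geq H(y').
\end{equation}
In particular $X$ is not a halfspace, and $0<H<\infty$ on $\D X$ by (L2).

At the two endpoints of $\psi_j$ we have $H\to\infty$ and $H\to0$, respectively. By (L1) and smooth convergence, both halves of $\psi_j$ must therefore have length tending to infinity. So a subsequence converges to a curve $\psi:\R\to X$. As $X$ is convex and the convergence is smooth, the intrinsic distance in $K^j$ between $\psi_j(a)$ and $\psi_j(b)$ tends to $\abs{\psi(a)-\psi(b)}$. This distance equals $\abs{a-b}$, and hence $\psi$ is a line.

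By Proposition \ref{prop_line}, the flows $\K^j$ converge smoothly to a shrinking round cylinder, and their surgeries leave every compact set. By \eqref{eq_between} the final radius of the cylinder is $1$. So for large $j$ there is a long $\de$-neck of radius $1$ at time $T_j$ that is disjoint from all the necks we have cut. This contradicts maximality.
\end{proof}

\subsection{Construction of the flow}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Since $\Box H\leq n\al^{-2}H^3$, there is $\tau=\tau(\Balpha)>0$ such that the smooth flow of any $\Balpha$-controlled initial condition satisfies $H\leq2\gamma$ on $[0,\tau]$. Given $\de\leq\bar\de$, take $\Theta>\max\{1,2\gamma\}$ so large that Proposition \ref{prop_separate} applies and that necks and caps satisfy $\Hth<H<\Htrig$.

We construct an admissible flow inductively. Suppose that the current slice is nonempty, is $\al$-Andrews, and satisfies $\la_1+\la_2\geq\beta H$ and $H<\Htrig$. Run the smooth flow, which preserves the first two conditions by (Q1). It continues as long as $H$ is bounded, and it cannot exist forever. So there is a first time $T$ at which $H$ reaches $\Htrig$, and $T\geq\tau$.

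Choose a maximal collection of disjoint long $\de$-necks of curvature $\Hneck$ at time $T$; it is finite by compactness. By Proposition \ref{prop_separate} it separates the trigger points from the thick points. Pass to a minimal separating subcollection, possibly empty, and cut it using Proposition \ref{prop_caps}. Then discard the components without thick points. By minimality, each neck that was cut joined a component with a trigger point to a component with a thick point, so exactly one of its caps survives. All trigger points are discarded. Thus $K_T^+$ is empty or satisfies the inductive assumptions, and the rules of Definition \ref{def_flow} hold.

Each step discards a trigger point, together with its interior ball of radius $\al/\Htrig$. Since the domains are nested, these balls have disjoint interiors and lie in $K_0$. So after finitely many steps the domain is empty, and we continue by the empty flow for all time.
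\end{proof}

\appendix

\section{Construction of the caps}\label{app_caps}

\begin{proof}[Proof of Proposition \ref{prop_caps}]
Let $\varphi(\sigma)=0$ for $\sigma\leq0$ and $\varphi''(\sigma)=e^{-1/\sigma}$ for $\sigma>0$, with $\varphi$ smooth. Then $0\leq\varphi''\leq1$, and for $\sigma>0$
\begin{equation}\label{eq_phi}
(\varphi')^2\leq2\varphi,\qquad\varphi\leq\sigma\varphi',\qquad\varphi'\leq\sigma^2\varphi'' .
\end{equation}
We have $\varphi(\sigma_0)=1$ for some $\sigma_0<4$. In coordinates $(\xi,h)\in\R^n\times\R$, our standard cap is $\{\abs\xi^2+\varphi(h)\leq1\}$.

Normalize $p=0$ and $s=1$. In $Z=\{\abs\xi\leq5,\ \abs h\leq11\Gamma\}$ the neck has the form $\{\abs\xi\leq w(\xi/\abs\xi,h)\}$. Put $F=\abs\xi^2+\vartheta(\abs\xi)(1-w^2)$, where the cutoff $\vartheta$ vanishes on $[0,\frac14]$ and equals $1$ on $[\frac12,\infty)$. Then $F\geq0$ and $K^-\cap Z=\{F\leq1\}$. The function $F-\abs\xi^2$ is $O(\de)$ in $C^k$ for each fixed $k\leq1/\de$, and it is bounded in every $C^k$ by (Q2). Leave $K^-$ unchanged outside $Z$, and define
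\[
K^\sharp\cap Z=\{f\leq1\},\qquad f=F+\varphi(\sigma),\qquad\sigma=\Gamma+\sigma_0-\abs h .
\]
This removes all points of the neck with $\abs h<\Gamma$ and changes nothing outside $B(0,2\Gamma)$. Replacing $F$ by $\abs\xi^2$ gives a model function $f_0$, whose sublevel set consists of two standard caps at distance $\Gamma$ from the origin. Items (1), (2) and (4) of Definition \ref{def_surgery} follow.

To obtain Definition \ref{def_flow}(4), let $\de_*$ be the infimum of all $\hat\de$ for which the neck is a strong $\hat\de$-neck. It is positive because $K^-$ is compact. We carry out the construction using an axis for which the quality is at most $\min\{\de,2\de_*\}$, and we replace $\de'(\de)$ by $\de'(2\de)$.

\smallskip
\noindent\emph{The preserved conditions.} Where $h\neq0$, we have $D^2f_0=\operatorname{diag}(2,\dots,2,\varphi'')$. On $\{f_0=1\}$ we have $\abs{\nabla f_0}^2=4(1-\varphi)+(\varphi')^2\leq4$. So the model has $n-1$ principal curvatures equal to $\mu=2/\abs{\nabla f_0}\geq1$. The remaining one lies in $[0,\mu]$ and is positive where $\sigma>0$. Hence the model satisfies
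\[
H\geq(n-1)\mu,\qquad\la_1+\la_2\geq H/(n-1).
\]
Since $\beta<1/(n-1)$, for small $\de$ we get $H\geq(n-1)/2$ and $\la_1+\la_2\geq\beta H$ on $\D K^\sharp\cap B(0,10\Gamma)$.

The eigenvalues of $D^2f$ have absolute value at most $2+O(\de)$. By Taylor's formula, the two tangent balls of radius $\abs{\nabla f}/(2+O(\de))=1/\mu+O(\de)$ at a point of $\D K^\sharp\cap B(0,10\Gamma)$ are interior and exterior balls; note that they stay in $Z\cap\{h\neq0\}$. Since $\al<n-1$, this radius exceeds $\al/H$ for small $\de$. At all other boundary points the old exterior ball still works. So does the old interior ball, since a ball in $K^-$ that meets $B(0,2\Gamma)$ has radius at most $2$ and cannot reach such a point. Thus $K^\sharp$ is $\al$-Andrews.

\smallskip
\noindent\emph{Item (3).} Let $x\in\D K^\sharp\cap B(0,5\Gamma)$ have $\la_1(x)<0$. If $\sigma\leq0$ at $x$, take $x^-=x$. For any fixed $\sigma_1>0$ the model is strictly convex where $\sigma\geq\sigma_1$. So if $\de$ is small, we may assume that $0<\sigma<\sigma_1$.

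Since $F(x)=1-\varphi(\sigma)$, there is $x^-\in\D K^-$ with $\abs{x-x^-}=O(\varphi)$. By \eqref{eq_phi},
\begin{align*}
\nabla f(x)&=\nabla F(x^-)+O(\sigma^2\varphi''),\\
D^2f(x)&=D^2F(x^-)+\varphi''\,dh\otimes dh+O(\sigma^2\varphi''),
\end{align*}
with constants independent of $\de$. Identify the two tangent spaces by a rotation of size $O(\sigma^2\varphi'')$. The second fundamental forms $A^\sharp$ at $x$ and $A^-$ at $x^-$ then satisfy
\[
A^\sharp=A^-+\frac{\varphi''}{\abs{\nabla F}}\,dh\otimes dh+O(\sigma^2\varphi'').
\]
Here $A^-=g-dh\otimes dh+O(\de)$, $\abs{\nabla F}=2+O(\de)$, and $dh$ has length $1+O(\de)$ on the tangent space. Choose first $\sigma_1$ and then $\bar\de$ small. Taking traces gives $H^\sharp\geq H^->0$. For a unit tangent vector $V$ with $dh(V)^2\leq\frac12$ we get $A^\sharp(V,V)>0$, and for all other unit tangent vectors we get $A^\sharp(V,V)\geq A^-(V,V)$. Hence $\la_1^-\leq\la_1^\sharp<0$, and therefore $\la_1^-/H^-\leq\la_1^\sharp/H^\sharp$.
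\end{proof}

\end{document}
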